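\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Br}{\textup{Br}}
\newcommand{\etBr}{\textup{et},\textup{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\De}{\textup{De}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Ch\^atelet surface bundles with prescribed arithmetic]
{Ch\^atelet surface bundles with prescribed arithmetic over finitely many number fields}
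\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For smooth projective varieties over a number field, we determine all the ways in which local solubility, the Brauer--Manin obstruction, the \'etale Brauer--Manin obstruction and the existence of rational points can vary over a finite set of extensions of the ground field. Every possible pattern occurs for a surface. Every pattern in which the two obstructions agree occurs for a Ch\^atelet surface bundle over a curve.

The results are unconditional. In particular, the non-invariance theorem of Hu and Liang holds over every number field, with no assumption on Tate--Shafarevich groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \emph{nice} (smooth, projective and geometrically integral) variety over a number field $K$. Each finite extension $F/K$ gives a chain of sets
$$X(F)\subset X_F(\A_F)^{\etBr}\subset X_F(\A_F)^{\Br}\subset X(\A_F).$$
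We call the number of non-empty sets in this chain the \emph{level} of $X$ over $F$, and we denote it by $\ell_X(F)$. Its five values have the following meanings.
\begin{center}
\begin{tabular}{cl}
$0$ & $X_F$ has no adelic point.\\
$1$ & $X_F$ has adelic points and a Brauer--Manin obstruction.\\
$2$ & There is no Brauer--Manin obstruction, but there is an \'etale one.\\
$3$ & There is no \'etale Brauer--Manin obstruction, yet $X(F)=\varnothing$.\\
$4$ & $X$ has an $F$-rational point.
\end{tabular}
\end{center}
The first example of level $2$ is due to Skorobogatov \cite{Sk99}. The first example of level $3$, a Ch\^atelet surface bundle over a curve, is due to Poonen \cite{Po10}.

The behaviour of Poonen's bundles under an extension $L/K$ was first studied by Liang \cite{Li18}, for weak approximation. For the Hasse principle, Wu constructed varieties whose lack of rational points is explained by the Brauer--Manin obstruction over $K$ and not over $L$. He found Ch\^atelet surface bundles for certain $L/K$ \cite{Wu20} and surfaces for every nontrivial $L/K$ \cite{Wu21}. Apart from some explicit examples, these results depend on Stoll's conjecture \cite[Conjecture 9.1]{St07}.

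Hu and Liang \cite[Theorem 1.1]{HL21} obtained, for every nontrivial $L/K$, a Ch\^atelet surface bundle with $\ell_X(K)=1$ and $\ell_X(L)=3$. They assume that some elliptic curve over $K$ has rank zero and no nonzero divisible element in its Tate--Shafarevich group. This is known for $K=\Q$.

More generally, Viray \cite[\S4]{Vi23} asks what can be said about the set of extensions over which the Brauer--Manin set of a variety is non-empty. Answers for particular classes of varieties are given in \cite{CV23}, \cite{RW25} and \cite{BCS26}.

In this paper we remove the hypothesis of Hu and Liang, and we determine all possible level functions on any finite set of fields. There are two constraints.

\begin{defn}\label{consistent}
Let $\FF$ be a set of finite extensions of $K$. A function $\lambda:\FF\to\{0,1,2,3,4\}$ is \emph{consistent} if it satisfies the following conditions.
\begin{itemize}
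\item[(M)] If there is a $K$-embedding $F\to F'$, then $\lambda(F)\leq\lambda(F')$.
\item[(L)] If $\lambda(F)=0$, then $F$ has a place $w$ such that no $F'\in\FF$ with $\lambda(F')\geq1$ has a $K$-embedding into $F_w$.
\end{itemize}
A nice $K$-variety $X$ \emph{realises} $\lambda$ if $\ell_X(F)=\lambda(F)$ for all $F\in\FF$.
\end{defn}

\begin{thm}\label{main}
Let $K$ be a number field, let $\FF$ be a finite set of finite extensions of $K$, and let $\lambda:\FF\to\{0,1,2,3,4\}$ be a function. Then $\lambda$ is realised by a nice $K$-variety if and only if it is consistent. More precisely, a consistent function $\lambda$ is realised
\begin{enumerate}
\item by a curve, if it takes neither the value $2$ nor the value $3$;
\item by a Ch\^atelet surface bundle over a curve, if it does not take the value $2$;
\item by a surface, in all cases.
\end{enumerate}
\end{thm}

The restrictions in (1) and (2) cannot be weakened unless Stoll's conjecture fails, see \S\ref{further}. Taking $\lambda(L)=3$ and $\lambda=1$ on the other intermediate fields of $L/K$ gives an unconditional and more precise form of the theorem of Hu and Liang.

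\begin{cor}\label{corHL}
For every nontrivial extension $L/K$ of number fields there is a Ch\^atelet surface bundle $X$ over a curve, defined over $K$, such that
\begin{itemize}
\item[-] $\varnothing=X_F(\A_F)^{\Br}\subsetneq X(\A_F)$ for every field $F$ with $K\subset F\subsetneq L$,
\item[-] $\varnothing=X(L)\subsetneq X_L(\A_L)^{\etBr}$.
\end{itemize}
\end{cor}

The constant function $3$ gives a bundle for which the \'etale Brauer--Manin obstruction is insufficient over all intermediate fields of $L/K$ at once. By (3), along any strictly increasing tower of four extensions of $K$, some surface takes the levels $1,2,3,4$ in turn.

The earlier constructions use a conjecture to describe the Brauer--Manin set of the base curve. We start instead from a finite scheme or a singular curve $Y$, on which a descent obstruction can be checked by the Chebotarev density theorem. We extend the obstructing torsor to a nice variety containing $Y$. Only finitely many twists of the extended torsor have adelic points, and we remove them one at a time by taking hypersurface sections through $Y$. This is Proposition \ref{transfer}, the key step.

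A second difference from \cite{HL21} is that our distinguished fiber is a \emph{singular} Ch\^atelet surface. Unlike a smooth one, it can have adelic points over $K$ and no rational point over a given extension of even degree. Singular fibers were used over a fixed field by Harpaz and Skorobogatov \cite{HS14} and by Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite{CPS16}. For surfaces we use a curve of the type introduced in \cite{HS14}, together with a quantitative case of a theorem of Harpaz \cite{Hz13}.

Section \ref{prelim} contains the geometric background and the local calculations. In \S\ref{proof} we recall Poonen's construction, prove Proposition \ref{transfer} and deduce Theorem \ref{main}. Section \ref{further} discusses the sharpness of the result.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We fix $K$ and the finite set $\FF$. We also fix a finite Galois extension $N/K$ into which every member of $\FF$ embeds. A bar denotes base change to an algebraic closure. We abbreviate $X_F(\A_F)^{\Br}$ to $X(\A_F)^{\Br}$, and likewise for the \'etale Brauer--Manin set. Densities of sets of places are Dirichlet densities.

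Recall that an adelic point lies in $X(\A_F)^{\etBr}$ if, for every torsor $X'\to X_F$ under a finite \'etale $F$-group, it lifts to the Brauer--Manin set of some twist $X'^\sigma$.

Let $Y$ be a projective $K$-scheme, and let $Y'\to Y$ be a torsor under a finite constant group $G$. We put
$$\Sel_F(Y'/Y)=\{\sigma\in\textup{H}^1(F,G);\ Y'^{\sigma}(F_w)\neq\varnothing\text{ for all places }w\text{ of }F\}.$$

\begin{lem}\label{descent}
Let $X$ be nice and let $X'\to X$ be a $G$-torsor. The set $\Sel_F(X'/X)$ is finite. If it is empty, then $X(\A_F)^{\etBr}=\varnothing$. If it is empty and $G=\mu_2^r$, then $X(\A_F)^{\Br}=\varnothing$.
\end{lem}

\begin{proof}
The finiteness is \cite[Proposition 5.3.2]{Sk01}, and the second assertion holds by definition. For the third, let $\tau_1,\dots,\tau_r\in\textup{H}^1(X,\mu_2)$ be the components of the torsor. A point $(x_w)\in X(\A_F)^{\Br}$ is orthogonal to $\tau_i\cup(b)$ for all $b\in F^*$. By the Poitou--Tate sequence for $\mu_2$, the family $(\tau_i(x_w))_w$ comes from some $c_i\in F^*/F^{*2}$. Then $(c_1,\dots,c_r)\in\Sel_F(X'/X)$.
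\end{proof}

\subsection{Ch\^atelet surface bundles}\label{bundles}
We work with the bundles of \cite{Po10} and \cite{HL21}. Let $a\in K^*$, and let $P_t(x)\in K[t,x]$ have degree $4$ in $x$ and positive even degree in $t$. The equation
$$y^2-az^2=P_t(x)$$
defines a projective conic bundle $V\to\P^1\times\P^1$. Over each of the four standard charts it is given in $\P^2$ by $y^2-az^2=\tilde Pu^2$, where $\tilde P$ is the bihomogenisation of $P_t(x)$, read in that chart.

We require the curve $\De(V)=\{\tilde P=0\}\subset\P^1\times\P^1$ to be smooth. Then $V$ is nice. Let $\mathfrak B$ be the branch locus of the projection of $\De(V)$ to the $t$-line. The fibers $V_t$ with $t\notin\mathfrak B$ are smooth Ch\^atelet surfaces.

By a \emph{Ch\^atelet surface bundle over a curve} we mean a pull-back $X=V\times_{\P^1}C$, where $C$ is a nice curve and $\gamma:C\to\P^1$ is non-constant and \'etale over $\mathfrak B$. It is a conic bundle over $C\times\P^1$ with degeneracy locus $\De(V)\times_{\P^1}C$. This locus is smooth and ample, hence geometrically integral, and $X$ is a nice threefold.

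\subsection{Hypersurface sections}
We call a projective $K$-scheme $Y$ a \emph{skeleton} if $\bar Y$ is a disjoint union of reduced points and of reduced curves with at most ordinary double points. The empty scheme counts as a skeleton of dimension $0$. The next lemma is a variant of the Bertini theorem of Altman and Kleiman \cite{AK79}.

\begin{lem}\label{bertini}
Let $P$ be a nice variety of dimension $m$, and let $q:P\to Q$ be a finite morphism onto a closed subvariety $Q\subset\P^s$. Let $Y\subset Q$ be a skeleton with $\dim Y\leq m-2$, over a neighbourhood of which $q$ is \'etale. Let $\Phi\subset P$ be a closed subset disjoint from $q^{-1}(Y)$.

For all large $d$, and all $g$ in a dense Zariski open subset of $\textup{H}^0(\P^s,\mathcal I_Y(d))$, the divisor $P_g=\{q^*g=0\}$ is nice of dimension $m-1$ and contains no component of $\Phi$. If $m\geq3$, then $\pi_1(\bar P_g)\to\pi_1(\bar P)$ is an isomorphism.
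\end{lem}

\begin{proof}
Take $d$ such that $\mathcal I_Y(d)$ is globally generated. The divisors $P_g$ then have no base point outside $q^{-1}(Y)$. So a general one contains no component of $\Phi$, and it is smooth outside $q^{-1}(Y)$ by Bertini's theorem in characteristic $0$.

Let $y\in Y(\bar K)$, and let $e$ be the dimension of the tangent space of $Y$ at $y$. The variety $Q$ is smooth at $y$, and the differentials at $y$ of the forms $g|_Q$ span a space of dimension $m-e$. Hence being singular above $y$ imposes $m-e$ linear conditions on $g$. This number is at least $1$ at the finitely many isolated points and double points. It is $m-1\geq2$ at the other points, which vary in dimension one. So a general $P_g$ is smooth.

As $P_g$ is ample, it is geometrically connected \cite[Corollary III.7.9]{Ha77}. The last assertion is the Lefschetz theorem \cite[XII, Corollaire 3.5]{SGA2}.
\end{proof}

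\subsection{Local calculations}

\subsubsection{A singular Ch\^atelet surface}
Choose $c\in K^*$ which is not a square in $N$. Choose two non-archimedean places $v_1\neq v_2$ of $K$ which split completely in $N(\sqrt c)$. Let $(a,b)$ be the quaternion algebra over $K$ ramified exactly at $v_1$ and $v_2$. The fiber $V_0$ below violates the Hasse principle by a classical mechanism, compare \cite[Remark 2.2]{HS14}.

\begin{lem}\label{pencil}
Let $V\to\P^1$ be defined by
$$y^2-az^2=b\bigl((1-t^2)(x^2-c)^2+c^2t\bigr).$$
Then $\De(V)$ is smooth. The fibers at $t=0$ and $t=1$ satisfy
$$V_0(\A_K)\neq\varnothing,\qquad V_0(N)=\varnothing,\qquad V_1(K)\neq\varnothing.$$
\end{lem}

\begin{proof}
The curve $\De(V)$ is the fiber product of the two maps $\P^1\to\P^1$ given by $x\mapsto(x^2-c)^2$ and $t\mapsto c^2t/(t^2-1)$. The first is branched only over $0$, $\infty$ and $c^2$. The fibers of the second over these points are $\{0,\infty\}$, $\{1,-1\}$ and $\{t^2-t-1=0\}$, so it is \'etale over them. Hence $\De(V)$ is smooth.

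The surface $V_0$ is the conic bundle $y^2-az^2=b(x^2-c)^2$ over the $x$-line. Its fibers over the roots of $x^2-c$ contain the point $(0:0:1)$. Every other fiber, including the one at infinity, is the conic attached to $(a,b)$. So $V_0$ has a point over a field $k\supset K$ if and only if $c$ is a square in $k$ or $k$ splits $(a,b)$. The first alternative holds for $K_{v_1}$ and $K_{v_2}$, and the second for all other completions. Neither holds for $N$, by the choice of $c$ and because $v_1$ splits completely in $N$.

Finally, the fiber of $V_1$ at $x=\infty$ is $y^2-az^2=0$, which contains $(0:0:1)$.
\end{proof}

\subsubsection{Finite schemes}
Stoll showed that abelian descent detects the rational points of a finite scheme \cite[Proposition 5.12]{St07}. We need a single torsor, defined over $K$, and a density estimate.

\begin{lem}\label{finite}
Let $Z$ be a finite \'etale $K$-scheme and let $\varepsilon>0$. There are an integer $r$ and a $\mu_2^r$-torsor $Z'\to Z$ with the following property. For every $F\in\FF$ with $Z(F)=\varnothing$ and every $\sigma\in\textup{H}^1(F,\mu_2^r)$, the places $w$ of $F$ with $Z'^\sigma(F_w)\neq\varnothing$ have density less than $\varepsilon$.
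\end{lem}

\begin{proof}
Write $Z=\coprod_j\Spec M_j$, and choose $r$ with $2^{-r}\deg Z<\varepsilon$. Let $\nu_1,\dots,\nu_r$ be distinct non-archimedean places of $K$ which split completely in $N$ and in every $M_j$. Choose a place $u_{ij}$ of $M_j$ above $\nu_i$. Choose $e_{ij}\in M_j^*$ of valuation $1$ at $u_{ij}$ and of valuation $0$ at all other places above $\nu_1,\dots,\nu_r$. Over $\Spec M_j$, define $Z'$ by extracting square roots of $e_{1j},\dots,e_{rj}$.

Let $F$ be as in the statement, and represent $\sigma$ by $c_1,\dots,c_r\in F^*$. A component of $Z_F$ is the spectrum of a compositum $M=M_jF$, and $M\neq F$. The place $\nu_i$ splits completely in $M$, so the places of $M$ above it correspond to the $K$-embeddings $M\to K_{\nu_i}$. Take a place $u'$ of $M$ above $u_{ij}$, and another place $u''$ with the same restriction to $F$. As $M_j$ and $F$ generate $M$, the place $u''$ does not lie above $u_{ij}$.

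The homomorphism $u'-u'':M^*\to\Z$ therefore sends $c_ie_{ij}$ to $1$, and sends $c_ke_{kj}$ to $0$ for $k\neq i$. It follows that $c_1e_{1j},\dots,c_re_{rj}$ are independent in $M^*/M^{*2}$. So the part of $Z'^\sigma$ above $\Spec M$ is the spectrum of a field $M'$, Galois of degree $2^r$ over $M$.

The number of $F$-embeddings $M'\to F_w$ is thus a multiple of $2^r$. Its average over $w$ is $1$, by the Chebotarev density theorem and the orbit counting formula. So it is nonzero for a set of places of density at most $2^{-r}$. To conclude, note that $Z_F$ has at most $\deg Z$ components.
\end{proof}

\subsubsection{A union of lines}\label{lines}
Choose $a_1\in\mathcal O_K$ which is not a square in $N$. By the Chebotarev density theorem and class field theory, there is a totally positive $a_2\equiv1\pmod{8a_1}$ generating a prime ideal which splits completely in $N(\sqrt{a_1})$. Then $a_2$ is not a square in $N(\sqrt{a_1})$. Let $A\subset\P^1$ be the finite scheme
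$$(x^2-a_1)(x^2-a_2)(x^2-a_1a_2)=0.$$
The element $a_2$ is a square at the archimedean places and at those dividing $2a_1$. The element $a_1$ is a square at the prime $(a_2)$. At every other place both are units, so one of $a_1,a_2,a_1a_2$ is a square. Hence
$$A(\A_K)\neq\varnothing,\qquad A(N)=\varnothing.$$

Let $K_2$ and $K_3$ be the extensions of $K$ of degrees $2$ and $3$ inside $K(\zeta_l)$, for a large prime $l\equiv1\pmod 6$. The field $E=K(\sqrt{a_1},\sqrt{a_2})K_2K_3$ is linearly disjoint from $N$, and $H=\Gal(E/K)$ is abelian of order $24$. Put $B_j=\Spec K_j$, embed $B=B_2\sqcup B_3$ in $\P^1$, and define
$$D=(A\times\P^1)\cup(\P^1\times B)\subset\P^1\times\P^1.$$
This is a geometrically connected skeleton with $D(N)=\varnothing$. Curves of this type, and the next lemma, are due to Harpaz and Skorobogatov \cite[\S3]{HS14}. We include a short proof.

\begin{lem}\label{witness}
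Let $F\in\FF$, let $X$ be a nice $F$-variety, and let $\iota:D_F\to X$ be a morphism. Then $X(\A_F)^{\Br}\neq\varnothing$. If $\pi_1(\bar D)\to\pi_1(\bar X)$ is trivial, then $X(\A_F)^{\etBr}\neq\varnothing$.
\end{lem}

\begin{proof}
For each place $w$ of $F$, choose $x_w\in A(F_w)$ and put $\xi_w=(x_w,0)\in D(F_w)$. Let $\alpha\in\Br(D_F)$. For $j=2,3$, the restriction of $\alpha$ to $\P^1\times B_{j,F}$ comes from a class $\beta_j\in\Br(B_{j,F})$. Its restriction to the line $\{x_w\}\times\P^1_{F_w}$ is the constant class $\alpha(\xi_w)$. Comparing the two on $\{x_w\}\times B_{j,F_w}$ and corestricting, we get $j\,\alpha(\xi_w)=\cores(\beta_j)$ in $\Br(F_w)$.

Thus $\alpha(\xi_w)$ is, for every $w$, the localisation of $\cores(\beta_3)-\cores(\beta_2)\in\Br(F)$. By reciprocity, $(\xi_w)$ is orthogonal to $\Br(D_F)$. The first assertion follows by functoriality.

Now assume that the map of fundamental groups is trivial, and let $X'\to X$ be a torsor under a finite \'etale $F$-group. Its pull-back to $D_F$ is geometrically a disjoint union of copies of the connected curve $\bar D$. So this pull-back comes from a torsor $\sigma$ over $\Spec F$. Then $\iota$ lifts to a morphism $D_F\to X'^\sigma$, and $\iota((\xi_w))$ lifts to $X'^\sigma(\A_F)^{\Br}$.
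\end{proof}

Harpaz \cite[Theorem 1.2]{Hz13} proved that finite descent explains the absence of rational points on curves such as $D$. He uses the profinite trees of Zalesskii and Mel'nikov \cite{ZM89}. We need a uniform density estimate, which we prove along the same lines. As $H$ is abelian, Smith theory supplies the required fixed point theorem.

\begin{lem}\label{graph}
There are a finite group $G_D$, a $G_D$-torsor $D'\to D$ and a number $\delta>0$ with the following property. For every $F\in\FF$ and every $\rho\in\textup{H}^1(F,G_D)$, we have $D'^\rho(F_w)=\varnothing$ for all $w$ in a set of places of $F$ of density at least $\delta$.
\end{lem}

\begin{proof}
\textbf{A tower of graphs.}
The curve $D_E$ is a union of $6+5$ lines, and its dual graph $\Delta$ is complete bipartite. The group $H$ acts faithfully on $\Delta$. It preserves the two classes of vertices and fixes no vertex. We orient all edges from the first class to the second.

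Let $\tilde\Delta$ be the universal cover of $\Delta$, and let $\Pi$ be the group of automorphisms of $\tilde\Delta$ lifting elements of $H$. It is an extension of $H$ by $\Pi_0=\pi_1(\Delta)$. The subgroups $\Pi_{i+1}=[\Pi_i,\Pi_i]\Pi_i^6$ are normal of finite index in $\Pi$. The finite group $H_i=\Pi/\Pi_i$ acts on the finite connected graph $T_i=\tilde\Delta/\Pi_i$, and the kernel of $H_i\to H$ acts freely.

\textbf{For some $i$, the map $H_i\to H$ has no section.}
Suppose otherwise. The sets of sections are finite and non-empty, so there is a compatible system of sections. It makes $H$ act on the tower $(T_i)$, preserving orientations.

Call a tower $(S_i)$ of finite oriented graphs \emph{acyclic} if, for $p=2$ and $p=3$, the sequence
\begin{equation}\label{acyclic}
0\to\Fp\to\varinjlim C^0(S_i,\Fp)\to\varinjlim C^1(S_i,\Fp)\to0
\end{equation}
formed by the cochain groups is exact. Equivalently, $\varprojlim\pi_0(S_i)$ is a single point and $\varinjlim\textup{H}^1(S_i,\Fp)=0$ for $p=2,3$. The tower $(T_i)$ is acyclic by construction.

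Let a group $\langle h\rangle$ of order $p\in\{2,3\}$ act on an acyclic tower $(S_i)$, preserving orientations. We claim that the tower of fixed subgraphs $(S_i^h)$ is acyclic. Restriction from a graph to a subgraph is surjective on $\textup{H}^1$, so the condition on $\textup{H}^1$ holds for both primes.

For the condition on $\pi_0$, put $C^j_h=\varinjlim C^j(S_i^h,\Fp)$. The kernel of the surjection $C^j(S_i,\Fp)\to C^j(S_i^h,\Fp)$ is a free $\Fp[\langle h\rangle]$-module. So the Tate cohomology sequence of \eqref{acyclic} reads
$$\cdots\to C^1_h\to\Fp\to C^0_h\to C^1_h\to\Fp\to C^0_h\to\cdots,$$
where $\Fp\to C^0_h$ is given by the constant functions and $C^0_h\to C^1_h$ is the coboundary. If some $S_i^h$ were empty, we would have $C^0_h=C^1_h=0$, contradicting exactness. Hence $\Fp\to C^0_h$ is injective, and the kernel of the coboundary is $\Fp$. This says that $\varprojlim\pi_0(S_i^h)$ is a point, which proves the claim.

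Applying the claim along a composition series of $H$, we find that $(T_i^H)$ is acyclic. In particular $\Delta^H\neq\varnothing$, a contradiction.

\textbf{The torsor.}
Fix $i$ such that $H_i\to H$ has no section. Put $G_D=H_i$ and $\delta=1/(24|G_D|)$. Take a copy of the corresponding line of $D_E$ for each vertex of $T_i$, and glue these copies as prescribed by the edges. We obtain a connected finite \'etale cover $D'\to D_E$ with dual graph $T_i$. The actions of $H$ on $D_E$ and of $G_D$ on $T_i$ define an action of $G_D$ on $D'$, for which $D'\to D$ is a torsor.

Let $F\in\FF$, and let $\rho:\Gal(\bar F/F)\to G_D$ be a continuous homomorphism. Let $\chi:\Gal(\bar F/F)\to H$ be the class of the $H$-torsor $\Spec(E\otimes_KF)$. It is surjective by linear disjointness. Let $J\subset G_D\times H$ be the image of $(\rho,\chi)$.

Call $(h',h)\in J$ \emph{good} if $h'$ maps to $h$ and fixes a vertex of $T_i$. This property is invariant under conjugation. If all elements of $J$ were good, the surjection $J\to H$ would be injective, since the kernel of $G_D\to H$ acts freely on $T_i$. Its inverse would give a section of $G_D\to H$. So some element of $J$ is not good. By the Chebotarev density theorem, the unramified places whose Frobenius class in $J$ is not good have density at least $1/|J|\geq\delta$.

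It remains to see that $D'^\rho(F_w)=\varnothing$ at these places. Suppose that $D'^\rho$ has an $F_w$-point, and let $g\in\Gal(\bar F_w/F_w)$. Projecting to the corresponding twist of $\Spec(E\otimes_KF)$, we see that $\rho(g)$ maps to $\chi(g)$. Our point is given by some $x'\in D'(\bar F_w)$ on which the Galois group acts through $\rho$. So $\rho(g)$ fixes the point of the scheme $D'$ underlying $x'$. This point lies on one component, or on two components belonging to different classes. In both cases $\rho(g)$ fixes a vertex of $T_i$. Hence $(\rho(g),\chi(g))$ is good.
\end{proof}

\section{Proof of the main result}\label{proof}

\subsection{Poonen's construction}
The following result is due to Poonen \cite{Po10}. We recall the argument, to make clear that it applies to adelic points on singular fibers.

\begin{prop}[Poonen]\label{poonen}
Let $f:X\to C$ be a Ch\^atelet surface bundle over a curve, and let $F/K$ be finite. If $x\in X(\A_F)$ and $f(x)\in C(\A_F)^{\etBr}$, then $x\in X(\A_F)^{\etBr}$. In particular, $X_\theta(\A_F)\subset X(\A_F)^{\etBr}$ for every $\theta\in C(F)$.
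\end{prop}

\begin{proof}
We use two facts about a conic bundle between nice varieties with reduced geometric fibers \cite[Propositions 2.3 and 2.2(i)]{CPS16}. Every torsor under a finite group scheme over the total space comes from the base. If the degeneracy locus is irreducible, every Brauer class on the total space comes from the base. The same conclusions hold for the projection $C\times\P^1\to C$.

A torsor over $X_F$ under a finite \'etale group is therefore of the form $X'=X\times_CC'$, for a torsor $C'\to C_F$. By hypothesis, $f(x)$ lifts to a point $\theta'\in C'^\sigma(\A_F)^{\Br}$ for some $\sigma$. Each connected component of $C'^\sigma$ is a nice curve over its field of constants, and its map to $\P^1$ is \'etale over $\mathfrak B$. So the corresponding component of $X'^\sigma$ is again a bundle as in \S\ref{bundles}, with irreducible degeneracy locus. Hence $\Br(C'^\sigma)\to\Br(X'^\sigma)$ is surjective, and $(x,\theta')\in X'^\sigma(\A_F)^{\Br}$.
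\end{proof}

The morphism $\gamma$ will be chosen as in \cite[Lemma 3.0.5]{Wu21}.

\begin{lem}\label{gamma}
Let $R_0$ and $R_1$ be disjoint finite sets of closed points of a nice curve $C$, and let $\mathfrak B\subset\P^1$ be a finite set of closed points. There is a non-constant morphism $\gamma:C\to\P^1$, \'etale over $\mathfrak B$, which sends $R_0$ to $0$ and $R_1$ to $1$.
\end{lem}

\begin{proof}
A line bundle of large degree has sections $s_0,s_1$ with reduced and disjoint divisors containing $R_0$ and $R_1$ respectively. For $\mu\in K^*$, the function $\gamma=s_0/(s_0+\mu s_1)$ takes the required values and is \'etale over $0$ and $1$. For $t\neq0,1$, it is \'etale over $t$ unless $(t^{-1}-1)/\mu$ is a branch value of $s_1/s_0$. So only finitely many $\mu$ are excluded.
\end{proof}

\subsection{Extension of torsors with control of the twists}

\begin{prop}\label{transfer}
Let $W$ be a nice $K$-variety of dimension $n\in\{1,2\}$, and let $Y\subset W$ be a skeleton of dimension less than $n$. Let $Y'\to Y$ be a torsor under a finite constant group $G$.

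Then there are a nice $K$-variety $X$ of dimension $n$ containing $Y$, a morphism $X\to W$ which is the identity on $Y$, and a $G$-torsor $X'\to X$ extending $Y'\to Y$, with the following properties.
\begin{itemize}
\item[(a)] For $F\in\FF$, if $Y(\A_F)=\varnothing$ then $X(\A_F)=\varnothing$.
\item[(b)] For $F\in\FF$, we have $\Sel_F(X'/X)=\Sel_F(Y'/Y)$.
\item[(c)] If $n=1$, then $X$ has genus at least $2$.
\item[(d)] Suppose that $n=2$. Let $Y_0$ be a connected component of $\bar Y$ over which $Y'$ is trivial. If $\pi_1(Y_0)\to\pi_1(\bar W)$ is trivial, then so is $\pi_1(Y_0)\to\pi_1(\bar X)$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Extending the torsor.}
We adapt the construction of Godeaux and Serre \cite{Se58}. The pull-back to $Y'$ of a sufficiently ample line bundle on $Y$ is very ample and $G$-linearised. So $Y'$ embeds equivariantly into the projective space $\P(U)$ of lines in a representation $U$ of $G$. We enlarge $U$ by adding three copies of the regular representation. Then every eigenspace of every nontrivial element of $G$ has codimension at least $3$.

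Let $G$ act on $P=W\times\P(U)$ through the second factor. The closed set $\Phi$ of points with nontrivial stabiliser has codimension at least $3$, so $\dim\Phi<\dim\P(U)$. The scheme $Y'$ embeds equivariantly into $P\setminus\Phi$. Hence $Y=Y'/G$ is a closed subscheme of the projective variety $Q=P/G$, and $P\to Q$ is \'etale over a neighbourhood of $Y$.

Lemma \ref{bertini} gives a nice $G$-stable divisor $P_g\supset Y'$ containing no component of $\Phi$. We replace $(P,Q,\Phi)$ by $(P_g,P_g/G,\Phi\cap P_g)$ and repeat. After $\dim\P(U)$ steps we reach a nice variety $X'\supset Y'$ of dimension $n$ on which $G$ acts freely. The quotient $X=X'/G$ is nice, contains $Y$ and maps to $W$. The torsor $X'\to X$ extends $Y'\to Y$.

If $n=2$, the same lemma shows that $\pi_1(\bar X')\to\pi_1(\bar W)$ is an isomorphism. A component $Y_0$ as in (d) lifts to $\bar X'$, so (d) holds.

\textbf{Removing local points.}
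Let $F\in\FF$, let $w$ be a real or non-archimedean place of $F$, and let $\Sigma\subset X(F_w)$ be a compact set disjoint from $Y(F_w)$. We claim that there are a nice variety $X_1\supset Y$ of dimension $n$ and a morphism $X_1\to X$, which is the identity on $Y$, such that
\begin{itemize}
\item[-] the image of $X_1(F_w)$ does not meet $\Sigma$;
\item[-] if $n=1$, then $X_1$ has genus at least $2$;
\item[-] if $n=2$, then $\pi_1(\bar X_1)\to\pi_1(\bar X)$ is an isomorphism.
\end{itemize}

Embed $X\times\P^1$ in some $\P^s$, and identify $Y$ with $Y\times\{0\}$. Let $g_1,\dots,g_k$ be forms over $K$ of the same degree which define $Y$ in $\P^s$. If $w$ is real, put $\varpi=1$. Otherwise take $\varpi\in K^*$ with $w(\varpi)>0$. For a large even integer $e$, consider
$$g_0=\sum_{j=1}^k\varpi^jg_j^{\,e}\in\textup{H}^0(\P^s,\mathcal I_Y(d)),\qquad d=e\deg g_1.$$
The zeros of $g_0$ in $\P^s(F_w)$ are exactly the points of $Y(F_w)$. This is clear if $w$ is real. If $w$ is non-archimedean and $e>k\,w(\varpi)$, it holds because the nonzero terms of the sum have distinct valuations modulo $e$.

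So $g_0$ has no zero on the compact set $\Sigma\times\P^1(F_w)$. The same is true of every $g\in\textup{H}^0(\P^s,\mathcal I_Y(d))$ which is $w$-adically close to $g_0$. Such $g$ are Zariski dense, so one of them satisfies the conclusion of Lemma \ref{bertini} for $P=Q=X\times\P^1$. We take for $X_1$ its zero locus in $X\times\P^1$, with the projection to $X$. When $n=1$, the genus of $X_1$ tends to infinity with $d$ by the adjunction formula. This proves the claim.

\textbf{Removing twists.}
We may replace $X$ by such an $X_1$, and $X'$ by its pull-back. This preserves (d), and it cannot enlarge any of the sets $\Sel_F(X'/X)$. These sets are finite by Lemma \ref{descent}, and they always contain $\Sel_F(Y'/Y)$.

Suppose that $\sigma$ lies in $\Sel_F(X'/X)$ but not in $\Sel_F(Y'/Y)$. Choose $w$ with $Y'^\sigma(F_w)=\varnothing$. We may assume that $w$ is not complex, for otherwise $Y$ is empty and any place will do. The image $\Sigma$ of $X'^\sigma(F_w)$ in $X(F_w)$ is compact and disjoint from $Y(F_w)$. After we apply the claim to $\Sigma$, the twist by $\sigma$ has no $F_w$-point. As $\FF$ is finite, finitely many such replacements give (b).

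Similarly, for each $F\in\FF$ with $Y(\A_F)=\varnothing$, choose a non-complex place $w$ with $Y(F_w)=\varnothing$ and apply the claim to $\Sigma=X(F_w)$. This gives (a). A last application, with $\Sigma=\varnothing$, gives (c).
\end{proof}

The case of curves takes the place of Stoll's conjecture in our construction.

\begin{cor}\label{curve}
Every finite \'etale $K$-scheme $Z$ is contained in a nice $K$-curve $C$ of genus at least $2$ such that, for all $F\in\FF$,
$$C(\A_F)\neq\varnothing\iff Z(\A_F)\neq\varnothing,\qquad C(\A_F)^{\Br}\neq\varnothing\iff Z(F)\neq\varnothing.$$
\end{cor}

\begin{proof}
Let $Z'\to Z$ be the $\mu_2^r$-torsor of Lemma \ref{finite} for $\varepsilon=1$. Then $\Sel_F(Z'/Z)=\varnothing$ whenever $F\in\FF$ and $Z(F)=\varnothing$. Embed $Z$ in $W=\P^1$, and apply Proposition \ref{transfer} and Lemma \ref{descent}. This gives the implications from left to right. The converse ones follow from $Z\subset C$.
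\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Necessity of the conditions}
Let $X$ be nice and let $F\to F'$ be a $K$-embedding. Rational points and adelic points over $F$ give such points over $F'$. If $X(\A_F)^{\Br}\neq\varnothing$, then $X(\A_{F'})^{\Br}\neq\varnothing$ by Creutz and Viray \cite[Lemma 3.1]{CV23}. The same implication for the \'etale Brauer--Manin set is a result of Cao and Liang \cite[\S1]{CL22}. So $\ell_X$ satisfies (M).

If $\ell_X(F)=0$, choose $w$ with $X(F_w)=\varnothing$. Any $K$-embedding $F'\to F_w$ extends to a completion of $F'$, which forces $\ell_X(F')=0$. So $\ell_X$ satisfies (L).

\subsubsection{Construction of the curve $C$}
From now on $\lambda$ is consistent. With $A$ as in \S\ref{lines}, put
$$Z_j=\coprod_{F\in\FF,\ \lambda(F)=j}\Spec F,\qquad Z=(Z_1\times A)\sqcup Z_2\sqcup Z_3\sqcup Z_4.$$
For $F\in\FF$, the set $Z_j(F)$ is non-empty if $j=\lambda(F)$, and it is empty if $j>\lambda(F)$ by (M). Let $C\supset Z$ be the curve of Corollary \ref{curve}.
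\begin{itemize}
\item[-] Suppose that $\lambda(F)=0$. Every residue field of $Z$ contains some $F'$ with $\lambda(F')\geq1$. So (L) gives $Z(\A_F)=\varnothing$, and $\ell_C(F)=0$.
\item[-] Suppose that $\lambda(F)=1$. Then $Z_1\times A$ has adelic points over $F$, while $Z(F)=\varnothing$ because $A(N)=\varnothing$. So $\ell_C(F)=1$.
\item[-] Suppose that $\lambda(F)\geq2$. Then $Z(F)\neq\varnothing$, so $\ell_C(F)=4$.
\end{itemize}
This proves part (1) of Theorem \ref{main}.

Put $R_1=Z_4$. Let $R_0$ be the set of closed points of $C\setminus Z_4$ which lie in $Z$ or underlie a point of $C(N)$. It is finite by Faltings' theorem. If $\lambda(F)\leq3$, then $Z_4(F)=\varnothing$. Therefore
\begin{equation}\label{R0}
\text{if }\lambda(F)\leq3,\text{ every point of }C(F)\text{ factors through }R_0.
\end{equation}

\subsubsection{Construction of the Ch\^atelet surface bundle}
Assume that $\lambda$ does not take the value $2$. Let $V\to\P^1$ be the bundle of Lemma \ref{pencil}, with its branch locus $\mathfrak B$. Let $\gamma:C\to\P^1$ be given by Lemma \ref{gamma}, and put $X=V\times_{\P^1}C$. The fibers of $X\to C$ over $R_0$ are base changes of $V_0$, and those over $R_1$ are base changes of $V_1$.
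\begin{itemize}
\item[-] If $\lambda(F)=0$, then $X(\A_F)=\varnothing$ because $C(\A_F)=\varnothing$.
\item[-] If $\lambda(F)=1$, then $X(\A_F)^{\Br}=\varnothing$ because $C(\A_F)^{\Br}=\varnothing$. The subscheme $Z_1\times A\times V_0$ of $X$ has adelic points over $F$. So $\ell_X(F)=1$.
\item[-] If $\lambda(F)=3$, then $X(F)=\varnothing$ by \eqref{R0}, since $V_0(N)=\varnothing$. The fiber over a point of $Z_3(F)$ is $(V_0)_F$, which has adelic points. They lie in $X(\A_F)^{\etBr}$ by Proposition \ref{poonen}. So $\ell_X(F)=3$.
\item[-] If $\lambda(F)=4$, the fiber over a point of $Z_4(F)$ is $(V_1)_F$, which has a rational point.
\end{itemize}
This proves part (2), and with it Corollary \ref{corHL}.

\subsubsection{Construction of the surface and conclusion}
Now let $\lambda$ be any consistent function. We first build a surface $W\to C$ from a pencil containing $D$, as in \cite{HS14} and \cite{Wu21}.

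Let $g_0=0$ be the equation of $D\subset\P^1\times\P^1$, of bidegree $(6,5)$. Let $g_1=0$ define a union of distinct $K$-rational lines with the same bidegree, and fix a $K$-point $o$ on it. As $A$ and $B$ have no $K$-point, the two curves meet transversally, at points which are smooth on both. So the total space of the pencil $(1-t)g_0+tg_1=0$ is smooth.

Apply Lemma \ref{gamma} to $R_0$, $R_1$ and the finite set of parameters of singular members. Let $W\subset C\times\P^1\times\P^1$ be the pull-back of the pencil by the resulting morphism. It is a smooth ample divisor. Hence $W$ is a nice surface, and $\pi_1(\bar W)\simeq\pi_1(\bar C)$ by the Lefschetz theorem. The fibers of $W$ over $R_0$ are base changes of $D$. By \eqref{R0}, we have $W(F)=\varnothing$ whenever $\lambda(F)\leq3$.

The surface $W$ contains the skeleton
$$Y=\bigl((Z\setminus Z_4)\times D\bigr)\sqcup\bigl(Z_4\times\{o\}\bigr).$$
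Write $Y=(Z_2\times D)\sqcup Y_*$, so that $Y_*$ maps to $Z_*=Z\setminus Z_2$. Let $D'\to D$, $G_D$ and $\delta$ be as in Lemma \ref{graph}. Let $Z'_*\to Z_*$ be the $\mu_2^r$-torsor of Lemma \ref{finite} for $\varepsilon=\delta$. We define a torsor over $Y$ under $G=G_D\times\mu_2^r$ by
$$Y'=\bigl((Z_2\times D')\times\mu_2^r\bigr)\sqcup\bigl(G_D\times(Y_*\times_{Z_*}Z'_*)\bigr).$$

We claim that $\Sel_F(Y'/Y)=\varnothing$ if $\lambda(F)=2$. Consider the twist of $Y'$ by $(\rho,\sigma)\in\textup{H}^1(F,G)$. Its first piece maps to $D'^\rho$, which has no local point at a set of places of density at least $\delta$. Its second piece maps to $Z_*'^\sigma$. As $Z_*(F)=\varnothing$, the latter has local points only at a set of places of density less than $\delta$. So at some place neither piece has a point, which proves the claim.

Let $X\to W$ be the nice surface given by Proposition \ref{transfer} for $Y'\to Y$. It contains $Y$ and maps to $C$.
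\begin{itemize}
\item[-] If $\lambda(F)=0$, then $X(\A_F)=\varnothing$ because $C(\A_F)=\varnothing$.
\item[-] If $\lambda(F)=1$, then $X(\A_F)^{\Br}=\varnothing$ because $C(\A_F)^{\Br}=\varnothing$. The subscheme $Z_1\times A\times D$ has adelic points over $F$. So $\ell_X(F)=1$.
\item[-] If $\lambda(F)=2$, a point of $Z_2(F)$ gives a morphism $D_F\to X_F$, so $X(\A_F)^{\Br}\neq\varnothing$ by Lemma \ref{witness}. The claim, property (b) and Lemma \ref{descent} give $X(\A_F)^{\etBr}=\varnothing$. So $\ell_X(F)=2$.
\item[-] If $\lambda(F)=3$, then $X(F)=\varnothing$ because $W(F)=\varnothing$. A point of $Z_3(F)$ gives a morphism $D_F\to X_F$ whose geometric image is a connected component $Y_0$ of $\bar Y_*$. The torsor $Y'$ is trivial over $Y_0$. As $Y_0$ is a fiber of $\bar W\to\bar C$, the map $\pi_1(Y_0)\to\pi_1(\bar W)$ is trivial. Property (d) and Lemma \ref{witness} give $X(\A_F)^{\etBr}\neq\varnothing$. So $\ell_X(F)=3$.
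\item[-] If $\lambda(F)=4$, the subscheme $Z_4\times\{o\}$ has an $F$-point.
\end{itemize}
Thus $X$ realises $\lambda$. This proves part (3), and Theorem \ref{main} follows. \qed

\section{Further discussion}\label{further}

We first explain the restrictions in parts (1) and (2) of Theorem \ref{main}. Stoll's conjecture for a nice curve $C$ over $F$ says that $C(F)$ is dense in $C(\A_F)^{\Br}$, once each archimedean factor is replaced by its set of connected components. It excludes the levels $2$ and $3$ for curves.

It also excludes the level $2$ for the bundles of \S\ref{bundles}. Indeed, $C(\A_F)^{\etBr}$ is closed and contains $C(F)$. It is stable under moving an archimedean coordinate within its connected component. So the conjecture implies $C(\A_F)^{\etBr}=C(\A_F)^{\Br}$, and Proposition \ref{poonen} then gives $X(\A_F)^{\etBr}=X(\A_F)^{\Br}$. Under Stoll's conjecture, parts (1) and (2) therefore list all level functions on $\FF$ of curves and of such bundles, and the dimension in (3) is the smallest possible. The conjecture is used only for these converse statements.

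Under the same conjecture, singular fibers over rational points cannot be avoided in general. Let $K$ be totally imaginary and let $[L:K]$ be even. Let $X\to C$ be a Ch\^atelet surface bundle with $C(K)$ finite and $\ell_X(K)=\ell_X(L)=3$. The conjecture provides $\theta\in C(K)$ with $X_\theta(\A_K)\neq\varnothing$. Roven and Wang \cite[Theorem 1.1]{RW25} showed that a smooth Ch\^atelet surface with adelic points has a rational point over every extension of even degree. As $X(L)=\varnothing$, the fiber $X_\theta$ must be singular.

Finally, the set $\FF$ has to be finite in Theorem \ref{main}, even if the degrees of its members are bounded. Every function from the set of quadratic extensions of $K$ in $\bar K$ to $\{1,3\}$ is consistent. There are uncountably many such functions and only countably many nice $K$-varieties up to isomorphism.

\end{document}
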